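\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tp}{\Theta_{\rm pin}}
\newcommand{\Tf}{\Theta_{\rm field}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Negative regression and negative association on the Boolean cube: counterexamples and a sharp threshold}
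\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Su and Hu showed, with a distribution on $\{0,1,2\}^4$, that full negative regression dependence does not imply negative association. We prove that the implication fails for binary random variables as well, even if negative regression is assumed under every external field. We also construct a Rayleigh distribution without negative regression. This disproves Conjectures 2 and 3 of Pemantle (2000) in all their versions. We then determine how much influence one coordinate must have on the others for a counterexample to exist. Conditional negative correlation with total influence at most $1$ implies conditional negative association; in particular, so does the stochastic covering property. For every $\gamma>0$, however, some binary distribution with full negative regression dependence and total influence at most $1+\gamma$ is not negatively associated. No proof relies on machine computation.

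\medskip
\noindent\textbf{MSC2020 subject classification}: Primary 60E15; Secondary 60C05, 62H05.
\end{abstract}

\section{Introduction}

A basic goal of the theory of negative dependence is to deduce global correlation inequalities from conditions that involve one or two coordinates at a time, as the FKG theorem does for positive dependence. Binary vectors form the central case, since they describe spanning trees, matroids, exclusion processes and urn models. For background, see \citet{JP83}, \citet{FM92}, \citet{DR98}, \citet{Pem00} and \citet{BBL09}.

The global property usually sought is \emph{negative association} (NA). Natural candidates for a sufficient condition are \emph{full negative regression dependence} (full NRD) and, for binary vectors, the weaker \emph{conditional negative correlation} (CNC). Write CNA for conditional negative association, and append a plus sign when a property is required under all external fields. For binary vectors,
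\begin{equation}\label{eq:chain}
 \text{CNA}\Rightarrow\text{full NRD}\Rightarrow\text{CNC},
 \qquad
 \text{CNA+}\Rightarrow\text{NRD+}\Rightarrow\text{CNC+}.
\end{equation}
The last property is also called the \emph{Rayleigh} property. Section~\ref{sec:def} contains the definitions.

\citet{DR98} asked whether full NRD implies NA. \citet{SH26} recently gave a computer-verified counterexample on $\{0,1,2\}^4$. They also showed that full NRD implies neither negative left-tail nor negative right-tail dependence (NLTD, NRTD), although it implies both for binary vectors. Their work leaves the binary form of the question open; that form is recorded, for example, by \citet{GV18}. Indeed, much more was expected in the binary case. \citet{Pem00}, who writes JNRD+ for NRD+ and h-NLC for CNC, conjectured that the three properties in the second chain of \eqref{eq:chain} coincide (his Conjecture~2), and that CNC, or at least CNC+, implies NA (his Conjecture~3). These statements hold when the number of ones is constant \citep{FM92}, for exchangeable distributions \citep{Pem00}, and for almost exchangeable ones \citep{BBL09,KN10}.

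Our first result is that both conjectures are false. Theorem~\ref{thm:main} gives a strictly positive binary distribution that is NRD+ but not NA, and another that is Rayleigh but not full NRD. Hence none of the four implications in \eqref{eq:chain} can be reversed. Compared with the theorem of \citet{SH26}, NA still fails after one adds binary coordinates, both tail properties, and stability under external fields to the hypothesis.

Our second result locates the boundary of this failure. Let $D$ be the largest total change in the conditional means of the other coordinates that switching one coordinate can cause. Theorem~\ref{thm:positive} states that CNC and $D\le1$ imply CNA. This extends the theorem of \citet{FM92} to vectors whose sum is not constant, and it shows that the stochastic covering property of \citet{PP14} implies CNA. Theorem~\ref{thm:sharp} states that the constant $1$ cannot be increased, even if CNC is strengthened to full NRD.

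The counterexamples consist of two weakly coupled copies of a mean-field model. The key step is to find, in one copy, a function that is positively correlated with every coordinate under every external field, but negatively correlated with some increasing event. The construction is asymptotic, and we do not compute the number of coordinates it needs.

Section~\ref{sec:def} fixes notation and proves a lemma on noise. Section~\ref{sec:positive} treats the case $D\le1$. Section~\ref{sec:counter} builds the counterexamples and closes with a lower bound on their size.

\section{Definitions and conventions}\label{sec:def}

All random vectors below take finitely many values, and ``increasing'' and ``decreasing'' are meant weakly. We write $\bm X_I=(X_i)_{i\in I}$, and we condition only on events of positive probability.

\begin{definition}
The vector $\bm X=(X_1,\ldots,X_n)$ is NA if $\Cov(f(\bm X_I),g(\bm X_J))\le0$ for all disjoint $I,J$ and all increasing $f,g$. It is \emph{full NRD} if $\E[f(\bm X_I)\mid \bm X_J=\bm x_J]$ is decreasing in $\bm x_J$ for all such $I,J,f$. Conditioning instead on $\bm X_J\le\bm x_J$ or on $\bm X_J>\bm x_J$ defines NLTD or NRTD.
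\end{definition}

For a binary vector, a \emph{pinning} is an event $\{\bm X_J=\bm x_J\}$, where $J$ may be empty.

\begin{definition}
Let $\bm X$ take values in $\{0,1\}^n$.
\begin{itemize}
\item[(1)] $\bm X$ is CNC if $\Cov(X_i,X_j\mid A)\le0$ for all $i\ne j$ and all pinnings $A$. It is CNA if it is NA given any pinning.
\item[(2)] $\bm X$ has the \emph{stochastic covering property} if, for every pinning $A$ and every $i$, the laws of $(X_j)_{j\ne i}$ given $A\cap\{X_i=0\}$ and given $A\cap\{X_i=1\}$ can be coupled so that the second vector arises from the first by changing at most one $1$ into $0$.
\item[(3)] The \emph{total influence} of $\bm X$, or of its law, is
\[
 D=\max_{A,i}\sum_{j\ne i}\big|\P(X_j=1\mid A,X_i=0)-\P(X_j=1\mid A,X_i=1)\big|,
\]
where $A$ ranges over pinnings, and $D=0$ if $\bm X$ is constant.
\end{itemize}
\end{definition}

Sums of this kind appear in work on concentration; see \citet{GV18} and \citet{KKS22}.

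Pinnings and external fields can be handled together. For a strictly positive law $\mu$ on $\{0,1\}^n$ and $\theta\in[0,1]^n$, set
\[
 \mu^\theta(\bm x)\propto\mu(\bm x)\prod_i\theta_i^{x_i}(1-\theta_i)^{1-x_i},
\]
and write $\E_\theta$ and $\Cov_\theta$ accordingly. Coordinate $i$ is \emph{free} if $0<\theta_i<1$. The set $\Tp=\{0,\frac12,1\}^n$ gives the pinnings, and $\Tf=(0,1)^n$ gives the \emph{external fields}. We call $\mu$ CNA+, NRD+ or Rayleigh if every $\mu^\theta$ with $\theta\in\Tf$ is CNA, full NRD or CNC, respectively.

By raising the conditioning coordinates one at a time, we see that $\mu$ is full NRD if and only if
\begin{equation}\label{eq:crit}
 \Cov_\theta(X_i,f)\le0\quad\text{for all $i$ and all increasing $f$ not depending on $x_i$}
\end{equation}
holds for every $\theta\in\Tp$. It is enough to test indicators of upper sets. Since $\mu^\theta$ is continuous in $\theta\in[0,1]^n$, the law $\mu$ is NRD+ if and only if \eqref{eq:crit} holds on $\Tf$. Likewise, $\mu$ is Rayleigh if and only if \eqref{eq:crit} holds on $\Tf$ for the functions $f=x_j$.

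We use three standard facts.
\begin{itemize}
\item Two increasing functions of one real random variable have nonnegative covariance (Chebyshev's inequality).
\item A sum of independent Bernoulli variables has a log-concave mass function supported on an interval. Given the sum, the vector of summands is stochastically increasing in the value of the sum. This is Efron's theorem (\citealp{Efr65}; see also \citealp[Section~2]{KN10}).
\item For a nonconstant Bernoulli variable $\xi$,
\begin{equation}\label{eq:total}
 \Cov(W,f)=\E\Cov(W,f\mid\xi)+\frac{\Cov(W,\xi)\Cov(f,\xi)}{\Var\xi}.
\end{equation}
\end{itemize}

The next lemma reduces the set of external fields to a compact one.

\begin{lemma}\label{lem:noise}
Let $\bm X$ have a strictly positive law $\mu$ on $\{0,1\}^n$. Obtain $\widetilde{\bm X}$ by flipping each coordinate independently with probability $\delta\in(0,\frac12)$. If \eqref{eq:crit} holds for all $\theta\in[\delta,1-\delta]^n$, then $\widetilde{\bm X}$ is {\rm NRD+}. If it holds for these $\theta$ and the functions $f=x_j$, then $\widetilde{\bm X}$ is Rayleigh.
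\end{lemma}

\begin{proof}
Fix $\theta\in\Tf$ and reweight the joint law of $(\bm X,\widetilde{\bm X})$ by $\prod_i\theta_i^{\tilde x_i}(1-\theta_i)^{1-\tilde x_i}$. Then $\bm X$ has law $\mu^{\theta'}$, where $\theta_i'=\delta+(1-2\delta)\theta_i\in[\delta,1-\delta]$. Given $\bm X$, the $\widetilde X_i$ are independent, with means of the form $a_i+c_iX_i$, $c_i>0$. Let $f$ be increasing and not depend on coordinate $i$. Then $\bar f(\bm X)=\E[f(\widetilde{\bm X})\mid\bm X]$ has the same two properties, and
\[
 \Cov(\widetilde X_i,f(\widetilde{\bm X}))=c_i\Cov_{\theta'}(X_i,\bar f).
\]
This proves the first claim. For the second, note that $f=x_j$ gives $\bar f=a_j+c_jx_j$.
\end{proof}

\section{CNC with total influence at most one implies NA}\label{sec:positive}

\subsection{A covariance lemma}

Let $\bm Z$ take values in a product of finite integer intervals. A \emph{box} is a product of subintervals. Call a random variable $W$ \emph{regular} if $\E[W\mid\bm Z\in Q,Z_j=k]$ is increasing in $k$ for every box $Q$ and every $j$.

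The induction below is that of \citet{FM92}. To find a positively correlated coordinate, we condition on one coordinate and use the sum of the others, as \citet[Section~2]{KN10} do for almost exchangeable measures. Here the induction hypothesis takes the place of their symmetry assumption.

\begin{lemma}\label{lem:fm}
Let $T=\sum_jb_j(Z_j)$ with each $b_j$ strictly increasing. Assume that
\begin{itemize}
\item[{\rm(1)}] $T$ is regular;
\item[{\rm(2)}] $\E[T-b_j(Z_j)\mid\bm Z\in Q,Z_j=k]$ is decreasing in $k$ for every box $Q$ and every $j$.
\end{itemize}
Then $\Cov(W,f(\bm Z))\ge0$ for every regular $W$ and every increasing $f$.
\end{lemma}

\begin{proof}
We prove the inequality conditionally on $\bm Z\in Q$, for all $W$ and $f$, by induction on the number of points of the box $Q$. The conditioning is suppressed in the notation. We may assume that some $Z_j$ is nonconstant. A \emph{threshold} is a nonconstant variable of the form $\xi=\id\{Z_i\ge k\}$.

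We claim that $\Cov(f,\xi)\ge0$ for some threshold $\xi$. Suppose not. An increasing function of one coordinate is a constant plus a nonnegative combination of thresholds. Hence
\begin{equation}\label{eq:allneg}
 \Cov(f,u(Z_i))<0\quad\text{whenever $u$ is increasing and $u(Z_i)$ is nonconstant.}
\end{equation}
Put $R=\sum_{i\ne j}b_i(Z_i)$. Then
\[
 \Cov(R,f)=\E\Cov(T,f\mid Z_j)+\Cov(\E[R\mid Z_j],f).
\]
The first term is nonnegative by (1) and induction. The second is nonnegative by (2) and \eqref{eq:allneg}. Thus $\Cov(R,f)\ge0$, and \eqref{eq:allneg} forces every $Z_i$ with $i\ne j$ to be constant. But then $f$ is an increasing function of $Z_j$, so $\Cov(f,Z_j)\ge0$. This contradicts \eqref{eq:allneg} and proves the claim.

Apply \eqref{eq:total} with this $\xi$. It splits $Q$ into two smaller boxes, so the first term is nonnegative by induction. Regularity and Chebyshev's inequality give $\Cov(W,\xi)\ge0$, so the second term is nonnegative too.
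\end{proof}

\subsection{Binary vectors}

\begin{theorem}\label{thm:positive}
A binary {\rm CNC} vector with $D\le1$ is {\rm CNA}. In particular, the stochastic covering property implies {\rm CNA}.
\end{theorem}

\begin{proof}
Both hypotheses survive pinning, so it suffices to prove NA. Fix $I$, and take $\bm Z=\bm X_I$ and $T=\sum_{j\in I}X_j$ in Lemma~\ref{lem:fm}. Boxes are pinnings. Condition (2) follows from CNC. Condition (1) holds because
\[
 \E[T\mid\bm Z\in Q,X_j=1]-\E[T\mid\bm Z\in Q,X_j=0]\ge1-D\ge0.
\]
For $i\notin I$, the variable $-X_i$ is regular by CNC. Hence $\Cov(X_i,f(\bm X_I))\le0$ for all increasing $f$.

This conclusion holds for all $I$, all $i\notin I$, and under every pinning. Consequently, if $J\cap I=\emptyset$ and $g$ is increasing, then $-g(\bm X_J)$ is regular for $\bm Z=\bm X_I$. A second application of the lemma gives $\Cov(f(\bm X_I),g(\bm X_J))\le0$.

Finally, a stochastic covering coupling shows that the differences in the definition of $D$ are nonnegative and have sum at most $1$. So stochastic covering implies CNC and $D\le1$.
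\end{proof}

\section{Binary full NRD does not imply NA}\label{sec:counter}

\subsection{Reduction to a single block}

\begin{definition}
Let $\mu$ be strictly positive on $\{0,1\}^n$, let $T$ and $\eta$ be real functions on $\{0,1\}^n$, and let $\Theta$ be $\Tp$ or $\Tf$. The triple $(\mu,T,\eta)$ is \emph{separating for} $\Theta$ if there is a constant $r$ such that, for every $\theta\in\Theta$, every free $i$, and every nonconstant increasing function $f$ of the free coordinates,
\begin{itemize}
\item[(S1)] $\Cov_\theta(X_i,f)<0$ if $f$ does not depend on $x_i$;
\item[(S2)] $\Cov_\theta(T,f)>0$ and $\Cov_\theta(\eta,f)\ge-r\Cov_\theta(T,f)$;
\item[(S3)] $\Cov_\theta(\eta,X_i)\ge0$;
\end{itemize}
and if, in addition,
\begin{itemize}
\item[(S4)] under $\mu$, some increasing function has negative covariance with $\eta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:double}
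Let $(\mu,T,\eta)$ be separating for $\Theta$.
\begin{itemize}
\item[{\rm(a)}] If $\Theta=\Tf$, there are strictly positive laws on $\{0,1\}^{2n}$ and $\{0,1\}^{n+1}$ such that the first is {\rm NRD+} but not {\rm NA}, and the second is Rayleigh but not full {\rm NRD}.
\item[{\rm(b)}] If $\Theta=\Tp$ and $\gamma>0$, there is a strictly positive binary law with total influence at most $D(\mu)+\gamma$ that is full {\rm NRD} but not {\rm NA}.
\end{itemize}
\end{proposition}

\begin{proof}
Take the least possible $r$ in (S2); it is positive by (S4). Put $\zeta=\eta+\frac34rT$ and $R_\theta(f)=\Cov_\theta(\zeta,f)/\Cov_\theta(T,f)$. By (S2) and (S3),
\begin{equation}\label{eq:ratios}
 R_\theta(f)\ge-\tfrac14r,\qquad R_\theta(x_i)\ge\tfrac34r.
\end{equation}
By the minimality of $r$, there are $\theta^0\in\Theta$ and an increasing $f_0$ with $R_{\theta^0}(f_0)<0$. For $\alpha\ge0$, let $(\bm X,\bm X')$ have the law
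\[
 \nu_\alpha(\bm x,\bm x')\propto\mu(\bm x)\mu(\bm x')
 \exp\big\{-\alpha[\zeta(\bm x)T(\bm x')+T(\bm x)\zeta(\bm x')]\big\}.
\]
The two blocks are independent at $\alpha=0$. Differentiating there gives, under $\nu_\alpha^{(\theta,\theta')}$,
\begin{equation}\label{eq:first}
 \Cov(f(\bm X),g(\bm X'))
 =-\alpha\Cov_\theta(T,f)\Cov_{\theta'}(T,g)\,[R_\theta(f)+R_{\theta'}(g)]+O(\alpha^2).
\end{equation}
For fixed $f$ and $g$, the error is uniform in $(\theta,\theta')$.

Let $\Lambda\subseteq\Theta$ be compact. We claim that $\nu_\alpha$ satisfies \eqref{eq:crit} on $\Lambda\times\Lambda$ for all small $\alpha>0$. By symmetry, it suffices to consider a free $X_i$ in the first block and the indicator $F$ of a nontrivial upper set in the other free coordinates. Two cases arise.
\begin{itemize}
\item Suppose $F$ depends on the first block. Then $\bar F(\bm x)=\E_{\theta'}F(\bm x,\bm X')$ is increasing and nonconstant. At $\alpha=0$, the covariance of $X_i$ and $F$ is $\Cov_\theta(X_i,\bar F)$, which is negative by (S1).
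\item Suppose $F$ depends only on the second block. Then \eqref{eq:first} applies with $f=x_i$, and the bracket is at least $r/2$ by \eqref{eq:ratios}.
\end{itemize}
There are finitely many pairs $(i,F)$, so the claim follows by continuity and compactness.

(b) Take $\Lambda=\Tp$. For small $\alpha>0$, the law $\nu_\alpha$ is full NRD, and $D(\nu_\alpha)\le D(\mu)+\gamma$ by continuity. Both properties pass to the pinned law $\nu_\alpha^{(\theta^0,\theta^0)}$, viewed on its free coordinates. By \eqref{eq:first} with $f=g=f_0$, this law is not NA for small $\alpha>0$.

(a) Replacing $\mu$ by $\mu^{\theta^0}$ does not change the family $\{\mu^\theta:\theta\in\Tf\}$. So we may assume that $\Cov(\zeta,f_0)<0$ under $\mu$. Let $f_\delta(\bm x)$ be the mean of $f_0$ after each coordinate of $\bm x$ is flipped with probability $\delta<\frac12$. This function is increasing. Fix $\delta>0$ so small that $\Cov(\zeta,f_\delta)<0$ under $\mu$, and take $\Lambda=[\delta,1-\delta]^n$.

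For small $\alpha>0$, the noisy vector $(\widetilde{\bm X},\widetilde{\bm X}')$ is NRD+ by the claim and Lemma~\ref{lem:noise}. It is not NA, because \eqref{eq:first} gives
\[
 \Cov(f_0(\widetilde{\bm X}),f_0(\widetilde{\bm X}'))=\Cov(f_\delta(\bm X),f_\delta(\bm X'))>0.
\]

For the second law, give $(\bm X,Z)\in\{0,1\}^{n+1}$ the weights $\mu(\bm x)e^{-\alpha z\zeta(\bm x)}$. Under the field $(\theta,\theta_*)$,
\[
 \Cov(Z,f(\bm X))=-\alpha\theta_*(1-\theta_*)\Cov_\theta(\zeta,f)+O(\alpha^2).
\]
By this formula, \eqref{eq:ratios} and (S1), all covariances of distinct coordinates are negative on $[\delta,1-\delta]^{n+1}$ when $\alpha>0$ is small. Hence $(\widetilde{\bm X},\widetilde Z)$ is Rayleigh by Lemma~\ref{lem:noise}. However,
$\Cov(\widetilde Z,f_0(\widetilde{\bm X}))=(1-2\delta)\Cov(Z,f_\delta(\bm X))>0$ for small $\alpha>0$, so this vector is not full NRD.
\end{proof}

\subsection{A mean-field block}

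Fix integers $1\le\ell<m$ and reals $\lambda>0$, $B\ge1$, $\beta>0$ and $\eps\in(0,1)$. For $0\le k\le m$, define
\[
 s(k)=\min(k,\ell),\quad y(k)=k-s(k),\quad b(k)=s(k)+By(k),\quad w(k)=\lambda^k\eps^{y(k)^2}.
\]
Let $q_\eps(k)\propto\binom mkw(k)$, and let $\tau$ be the mean of $b$ under $q_\eps$. Split $n=dm$ binary coordinates into $d$ groups of size $m$. Let $K_j$ be the number of ones in group $j$, and set
\[
 S=\sum_js(K_j),\qquad N=\sum_jy(K_j),\qquad T=\sum_jb(K_j)=S+BN.
\]
Our block is the strictly positive law
\begin{equation}\label{eq:model}
 \mu(\bm x)\propto\exp\Big\{-\frac{\beta}{2d}(T-d\tau)^2\Big\}\prod_{j=1}^dw(K_j).
\end{equation}

For arbitrary laws $\pi_1,\ldots,\pi_d$ on $\{0,\ldots,m\}$, zeros allowed, let $\P_\pi$ be their product reweighted by the exponential factor in \eqref{eq:model}. Under $\mu^\theta$, the vector $\bm K$ has law $\P_\pi$ with
\begin{equation}\label{eq:pi}
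 \pi_j(k)\propto a_j(k)w(k),
\end{equation}
where $a_j$ is the law of a sum of independent Bernoulli$(\theta_i)$ variables, $i$ in group $j$. Given $\bm K$, the coordinates are distributed as these Bernoulli variables conditioned on their group sums.

We need to know how the system responds to a change in one group, say the first. A prime indicates that group $1$ is omitted. For real $z\in[0,b(m)]$, define a law of $\bm K'$ by
\[
 \P^z(\bm K')=e^{-L(z)}\exp\Big\{-\frac{\beta}{2d}(T'+z-d\tau)^2\Big\}\prod_{j\ge2}\pi_j(K_j),
\]
where $L(z)$ normalizes. Given $K_1=k$, the law of $\bm K'$ is $\P^{b(k)}$; we take this as the definition when $\pi_1(k)=0$. For every function $F$ of $\bm K'$,
\begin{equation}\label{eq:deriv}
 \frac{\partial}{\partial z}\E^zF=-\frac\beta d\Cov^z(F,T').
\end{equation}

For $t\in\R$, let $p_j(k)\propto\pi_j(k)e^{-tb(k)}$, and write
\[
 \langle u\rangle=\frac1d\sum_{j\ge2}\E_{p_j}u,\qquad
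 \langle u,v\rangle=\frac1d\sum_{j\ge2}\Cov_{p_j}(u,v).
\]
Since $\langle b\rangle$ is continuous and decreasing in $t$, the equation
\begin{equation}\label{eq:t}
 t=\beta(\langle b\rangle-\tau)
\end{equation}
has a unique root. We evaluate the brackets at this root, and put $\sigma=\langle s\rangle$ and $\rho=\langle y\rangle$. Finally, let $\nabla u(k)=u(k+1)-u(k)$.

\begin{lemma}\label{lem:response}
Let $H\in C^2(\R^2)$ and $\eta=dH(S/d,N/d)$, and put
\[
 \phi=\partial_1H(\sigma,\rho)\,s+\partial_2H(\sigma,\rho)\,y.
\]
As $d\to\infty$ with $H$ and the other parameters fixed, uniformly in $\pi$, $k$ and $z$,
\begin{align}
 \E[\eta\mid K_1=k]&=dH(\sigma,\rho)+o(d),\label{eq:lln}\\
 \E[\eta\mid K_1=k+1]-\E[\eta\mid K_1=k]
 &=\nabla\phi(k)-\frac{\beta\langle\phi,b\rangle\nabla b(k)}{1+\beta\langle b,b\rangle}+o(1),\label{eq:response}\\
 dL''(z)&=-\frac{\beta}{1+\beta\langle b,b\rangle}+o(1).\label{eq:concave}
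\end{align}
\end{lemma}

\begin{proof}
Let $\Q=\bigotimes_{j\ge2}p_j$ and $U=(T'-d\langle b\rangle)/\sqrt d$. By \eqref{eq:t},
\[
 T'+z-d\tau=\sqrt d\,U+z+dt/\beta.
\]
Expanding the square shows that $\P^z$ is $\Q$ reweighted by
\[
 G_z=\exp\{-\beta(U+z/\sqrt d)^2/2\},
\]
and that $L(z)=\text{const}-tz+\log\E_\Q G_z$. We have $G_z\le1$, and $\E_\Q G_z$ is bounded away from zero by Jensen's inequality. So the density of $\P^z$ with respect to $\Q$ is uniformly bounded.

Put $\eta'=dH(S'/d,N'/d)$ and $V=(\eta'-dH(\sigma,\rho))/\sqrt d$. Under $\Q$, the pair $(S'/d,N'/d)$ has mean $(\sigma,\rho)$ and variances $O(1/d)$. The first two derivatives of $H$ are bounded on $[0,m]^2$. Taylor's formula therefore gives $\E_\Q V^2=O(1)$ and, when $K_1=k$,
\[
 V=\frac1{\sqrt d}\sum_{j\ge2}\big(\phi(K_j)-\E_{p_j}\phi\big)+R_1,\qquad \eta-\eta'=\phi(k)+R_2,
\]
with $\E_\Q(|R_1|+|R_2|)=O(d^{-1/2})$. Hence
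\[
 \E[\eta\mid K_1=k]=\E^{b(k)}\eta'+\phi(k)+o(1),
\]
and \eqref{eq:lln} follows. Differentiating $G_z$ gives
\[
 \frac{\partial}{\partial z}\E^z\eta'=-\beta\Cov^z(V,U),\qquad dL''(z)=-\beta+\beta^2\Var^zU.
\]
It remains to prove that, uniformly,
\begin{equation}\label{eq:gauss}
 \Cov^z(V,U)=\frac{\langle\phi,b\rangle}{1+\beta\langle b,b\rangle}+o(1),\qquad
 \Var^zU=\frac{\langle b,b\rangle}{1+\beta\langle b,b\rangle}+o(1).
\end{equation}

Take any sequence of triples $(d,\pi,z)$ with $d\to\infty$. Pass to a subsequence along which $\langle\phi,\phi\rangle$, $\langle\phi,b\rangle$ and $\langle b,b\rangle$ converge. The summands in $U$ and $V$ are independent under $\Q$ and uniformly bounded before scaling. By the central limit theorem, $(V,U)$ converges in law to a centered, possibly degenerate, Gaussian vector with the limiting covariances. The functions $u^ie^{-\beta u^2/2}$, $i=0,1,2$, are bounded and continuous, and $V$ is uniformly integrable. Thus the reweighted moments converge as well. Reweighting a centered Gaussian vector $(V,U)$ by $e^{-\beta U^2/2}$ divides both $\Cov(V,U)$ and $\Var U$ by $1+\beta\Var U$. So every sequence has a subsequence along which \eqref{eq:gauss} holds, which is the required uniformity.
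\end{proof}

\begin{proposition}\label{prop:block}
Let $\eps<e^{-2\beta Bb(m)}$ and let $d$ be large enough. Then $D(\mu)\le B$. For every function $\eta$ of $\bm K$, conditions {\rm(S1)} and {\rm(S2)} hold for all $\theta\in[0,1]^n$, with $r$ independent of $\theta$. Condition {\rm(S3)} holds at $\theta$ if $\E_\theta[\eta\mid K_j=k]$ is increasing in $k$ for every $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: condition {\rm(S2)}.} Apply \eqref{eq:response} with $H(\sigma,\rho)=\sigma+B\rho$. For large $d$, all $\pi$, and by symmetry all $j$,
\begin{equation}\label{eq:Tinc}
 \E[T\mid K_j=k+1]-\E[T\mid K_j=k]\ge c:=\frac1{2(1+\beta b(m)^2)}.
\end{equation}
By \eqref{eq:deriv}, $\E^zT'$ is decreasing in $z$. Conditioning $\P_\pi$ on a box gives another law of the form $\P_\pi$. Hence every $\P_\pi$ satisfies the hypotheses of Lemma~\ref{lem:fm}.

If $W$ is a function of $\bm K$ with $\osc W:=\max W-\min W\le c$, then $T\pm W$ are regular by \eqref{eq:Tinc}. By Lemma~\ref{lem:fm} and scaling,
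\begin{equation}\label{eq:interior}
 c\,|\Cov_\pi(W,F)|\le\osc(W)\Cov_\pi(T,F)
\end{equation}
for every function $W$ of $\bm K$ and every increasing function $F$ of $\bm K$. Taking $W=F$ shows that $\Cov_\pi(T,F)>0$ unless $F$ is almost surely constant.

Now let $f$ be a nonconstant increasing function of the free coordinates. Under $\mu^\theta$, the support of $\bm K$ is a box. On it, $F=\E_\theta[f\mid\bm K]$ is increasing by Efron's theorem. It is nonconstant, since at the bottom and top of the box it equals $\min f$ and $\max f$. Thus (S2) holds with $r=\osc(\eta)/c$.

\emph{Step 2: a coupling.} The law $\P^z$ is the law of $\bm K'$ under $\P_{\tilde\pi}$, where $\tilde\pi_1$ is the point mass at $0$ and $\tilde\pi_j\propto\pi_je^{-\beta zb/d}$ for $j\ge2$. By \eqref{eq:deriv} and Step 1,
\begin{equation}\label{eq:mono}
 \text{$\E^zF$ is decreasing in $z$ for increasing $F$,}
\end{equation}
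and strictly so unless $F$ is almost surely constant.

The sequence $\hat w(k)=w(k)e^{L(b(k))}$ is strictly log-concave. At $k\ne\ell$, this follows from \eqref{eq:concave}, because $w$ is log-concave and $b$ is affine on $\{k-1,k,k+1\}$. At $k=\ell$, the bound $|L'|\le\beta b(m)$ shows that the second difference of $\log\hat w$ is at most $\log\eps+2\beta Bb(m)<0$.

Fix $\theta$ and a free coordinate $i$, which we may take in group $1$. Let $J=K_1-X_i$, and let $J_u$ have the law of $J$ given $X_i=u$. Then
\[
 \P(J_u=j)\propto a(j)\hat w(j+u),\qquad u=0,1,
\]
where $a$ is log-concave with support $\{j_0,\ldots,j_1\}$. The likelihood ratio of $J_1$ to $J_0$ is proportional to $\hat w(j+1)/\hat w(j)$, which is strictly decreasing. That of $J_1+1$ to $J_0$ is proportional to $a(j-1)/a(j)$, which is increasing. So the quantile coupling satisfies
\begin{equation}\label{eq:coupling}
 J_1\le J_0\le J_1+1.
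\end{equation}
In this coupling $\P(J_1=J_0=j_0)=\P(J_0=j_0)>0$. Also, for $j_0<j\le j_1$,
\[
 \P(J_1=j-1,J_0=j)=\P(J_0\ge j)-\P(J_1\ge j)>0.
\]

\emph{Step 3: the remaining claims.} Let $f$ be as in (S1). The function $F(j,\bm K')=\E_\theta[f\mid X_i,J=j,\bm K']$ does not depend on $X_i$. As in Step 1, it is increasing and nonconstant on a box. Put $\Gamma(j,k)=\E^{b(k)}F(j,\bm K')$, so that
\[
 \E_\theta[f\mid X_i=u]=\E\,\Gamma(J_u,J_u+u).
\]
By \eqref{eq:coupling}, the difference $\Gamma(J_0,J_0)-\Gamma(J_1,J_1+1)$ has one of the two forms
\begin{equation}\label{eq:two}
 \Gamma(j,j)-\Gamma(j,j+1),\qquad \Gamma(j,j)-\Gamma(j-1,j).
\end{equation}
The first is nonnegative by \eqref{eq:mono}, and the second because $F$ is increasing. If $F(j_0,\cdot)$ is nonconstant, the first is positive at $j=j_0$. Otherwise $F(j-1,\cdot)\ne F(j,\cdot)$ for some $j$, and the second is positive at that $j$. Both situations have positive probability, which proves (S1).

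To bound $D$, take $f=\sum_{i'\ne i}x_{i'}$. The second expression in \eqref{eq:two} then equals $1$. Since $T'-\sum_{h\ge2}K_h=(B-1)N'$ is increasing, \eqref{eq:mono} and \eqref{eq:Tinc} bound the first by
\[
 \E^{b(j)}T'-\E^{b(j+1)}T'\le\nabla b(j)\le B.
\]
By (S1), the absolute values in the definition of $D$ can be dropped. Hence $D(\mu)\le B$.

Finally, $\bm K'$ and $X_i$ are independent given $K_1$, and \eqref{eq:coupling} shows that $K_1$ is stochastically increasing in $X_i$. This gives the claim about (S3).
\end{proof}

\subsection{The separating function}

Let $q_0(k)\propto\binom mk\lambda^k$ on $\{0,\ldots,\ell\}$. Denote its mean by $\sigma_0$ and its variance by $C$, and put
\[
 v_0=\binom m{\ell+1}\lambda^{\ell+1}\Big/\sum_{k\le\ell}\binom mk\lambda^k.
\]
A law on $\{0,\ldots,m\}$ is \emph{admissible at} $(\eps,t)$ if it has the form $p\propto a\,w\,e^{-tb}$, where $a$ is the law of a sum of $m$ independent Bernoulli variables. Their parameters are restricted to $(0,1)$ if $\Theta=\Tf$, and to $\{0,\frac12,1\}$ if $\Theta=\Tp$. The next result reduces our task to a variance bound for a single group.

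\begin{proposition}\label{prop:criterion}
Fix $\Theta,m,\ell,\lambda,B$. Suppose that a continuous concave function $\Phi:[0,\ell]\times[0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{eq:V}
 \Var_p(s)\le\Phi\big(\E_ps,\ \eps^{-1}\E_py\big)+o(1)\qquad\text{as }(\eps,t)\to(0,0),
\end{equation}
uniformly over the laws $p$ admissible at $(\eps,t)$, and
\begin{equation}\label{eq:I}
 \frac1{v_0}\int_0^{v_0}\frac{C}{\Phi(\sigma_0,v)}\,dv>1+\frac{\ell-\sigma_0}{B}.
\end{equation}
Then $\beta,\eps,d$ and $\eta$ can be chosen so that $(\mu,T,\eta)$ is separating for $\Theta$ and $D(\mu)\le B$.
\end{proposition}

\begin{proof}
\emph{Step 1: definition of $\eta$.} By \eqref{eq:I}, we can fix $\beta$ so large that
\[
 B\int_0^{v_0}\frac{dv}{1+\beta\Phi(\sigma_0,v)}>\frac{v_0(\ell-\sigma_0+B)}{1+\beta C}.
\]
Approximating the integrand from below gives $\gamma\in(0,\frac12)$ and a smooth, compactly supported $\psi:\R\to[0,1]$ such that
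\begin{gather}
 \psi(v)\,\big(1+\beta\Phi(\sigma_0,v)\big)\le1-2\gamma\qquad(v\ge0),\label{eq:psi1}\\
 B\int_0^{v_0}\psi(v)\,dv>\frac{v_0(\ell-\sigma_0+B)}{1+\beta C}.\label{eq:psi2}
\end{gather}
Put $\Psi(v)=\int_v^\infty\psi$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $\sigma_0$, and zero outside $[\sigma_0-\kappa,\sigma_0+\kappa]$. Define
\[
 H(\sigma,\rho)=\sigma+B\rho+\eps B\,\chi(\sigma)\Psi(\rho/\eps),\qquad \eta=dH(S/d,N/d).
\]
We shall choose $\kappa$ small, then $\eps$ small, and then $d$ large. Directly from the definition of $q_\eps$,
\begin{equation}\label{eq:base}
\begin{gathered}
 \E_{q_\eps}s=\sigma_0+\eps v_0(\ell-\sigma_0)+O(\eps^2),\qquad \E_{q_\eps}y=\eps v_0+O(\eps^2),\\
 \tau=\sigma_0+\eps v_0(\ell-\sigma_0+B)+O(\eps^2).
\end{gathered}
\end{equation}

\emph{Step 2: condition {\rm(S3)}.} Let $\theta\in\Theta$, and take $\pi$ from \eqref{eq:pi} and $t$ from \eqref{eq:t}. Each $p_j$ is then admissible at $(\eps,t)$. Put $\omega=\chi(\sigma)\psi(\rho/\eps)\in[0,1]$. We claim that, if $\kappa$ and $\eps$ are small enough, then for all $d$ and $\theta$,
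\begin{equation}\label{eq:key}
 \omega\,(1+\beta\langle s,b\rangle)\le1-\gamma.
\end{equation}

We may assume $\omega\ne0$. Then $|\sigma-\sigma_0|\le\kappa$, and $\rho/\eps$ lies in a fixed compact set. By \eqref{eq:t} and \eqref{eq:base}, $|t|\le\beta\kappa+O(\eps)$. Average \eqref{eq:V} over $p_2,\ldots,p_d$ with weights $1/d$, add the positive term $\Phi(0,0)/d$ on the right, and apply Jensen's inequality. This gives
\[
 \langle s,s\rangle\le\Phi(\sigma,\rho/\eps)+o(1)=\Phi(\sigma_0,\rho/\eps)+o(1)
\]
as $(\kappa,\eps)\to(0,0)$, uniformly in $d$ and $\theta$. Moreover,
\[
 \langle s,b\rangle-\langle s,s\rangle=B\langle s,y\rangle\le B\ell\rho=O(\eps).
\]
Now \eqref{eq:key} follows from \eqref{eq:psi1}. Fix such a $\kappa$, and fix $\chi$.

In the notation of Lemma~\ref{lem:response},
\[
 \phi=(1-\omega)b+\omega s+\eps B\chi'(\sigma)\Psi(\rho/\eps)\,s.
\]
The right side of \eqref{eq:response} therefore equals
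\[
 \omega\nabla s(k)+\nabla b(k)\,\frac{1-\omega(1+\beta\langle s,b\rangle)}{1+\beta\langle b,b\rangle}+O(\eps)+o(1).
\]
Here $O(\eps)$ is uniform in $d$ and $\theta$, and $o(1)$ refers to $d\to\infty$ with $\eps$ fixed. By \eqref{eq:key}, the first two terms add up to at least $\gamma/(1+\beta b(m)^2)$. So for small $\eps$ and then large $d$, the function $k\mapsto\E_\theta[\eta\mid K_1=k]$ is increasing for all $\theta\in\Theta$. The same holds for every group by symmetry. Proposition~\ref{prop:block} now yields (S1), (S2), (S3) and $D(\mu)\le B$.

\emph{Step 3: condition {\rm(S4)}.} Under $\mu$, every $\pi_j$ equals $q_\eps$. By the choice of $\tau$, the root of \eqref{eq:t} tends to $0$ as $d\to\infty$. Hence \eqref{eq:lln} and \eqref{eq:base} give
\[
 \lim_{d\to\infty}\frac{\E\eta}d=H(\E_{q_\eps}s,\E_{q_\eps}y)=\tau+\eps B\Psi(v_0)+O(\eps^2).
\]

Given $N=0$, the law of $\bm K$ is $\P_\pi$ with every $\pi_j=q_0$. Let $M(t)$ be the mean of the law proportional to $q_0(k)e^{-tk}$. It is decreasing, and $M(t)=\sigma_0-Ct+O(t^2)$. As $d\to\infty$, the root of \eqref{eq:t} tends to the root $t_1$ of $t=\beta(M(t)-\tau)$. We have $|t_1|\le\beta|\sigma_0-\tau|=O(\eps)$, so
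\[
 M(t_1)=\tau+\frac{t_1}\beta=\tau-\frac{\tau-\sigma_0}{1+\beta C}+O(\eps^2).
\]
By \eqref{eq:lln}, $\E[\eta\mid N=0]/d$ tends to $H(M(t_1),0)$, which equals $M(t_1)+\eps B\Psi(0)$ for small $\eps$. Therefore
\[
 \lim_{d\to\infty}\frac{\E[\eta\mid N=0]-\E\eta}{d}
 =\eps\Big[B\int_0^{v_0}\psi-\frac{v_0(\ell-\sigma_0+B)}{1+\beta C}\Big]+O(\eps^2).
\]
This is positive for small $\eps$ by \eqref{eq:psi2}. For large $d$ we obtain $\Cov(\eta,\id\{N\ge1\})<0$. Since $\{N\ge1\}$ is an increasing event, (S4) holds.
\end{proof}

\subsection{Counterexamples under all external fields}

\begin{theorem}\label{thm:main}
There is a strictly positive binary distribution that is {\rm NRD+} but not {\rm NA}. There is also a strictly positive binary distribution that is Rayleigh but not full {\rm NRD}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:double}(a), it suffices to verify the hypotheses of Proposition~\ref{prop:criterion} for $\Theta=\Tf$. Take $m=3$, $\ell=2$ and $\lambda=1/\sqrt3$. Then $q_0\propto(1,\sqrt3,1)$, so $\sigma_0=1$ and $C=4-2\sqrt3>0.53$.

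Fix any $B\ge1$. The factors $\lambda^ke^{-tk}$ can be absorbed into the Bernoulli parameters. So an admissible law has the form
\[
 p\propto(a_0,a_1,a_2,\eps'a_3),\qquad \eps'=\eps e^{-t(B-1)},
\]
where $(a_0,\ldots,a_3)$ is the law of a sum of three independent nonconstant Bernoulli variables. We may assume $\eps/2\le\eps'\le2\eps\le1$. Let $\bar p=(a_0,a_1,a_2)/(1-a_3)$. We bound the variance of $\bar p$ in two ways.

First, $\Var(\bar p)=\bar p_1(1-\bar p_1)+4\bar p_0\bar p_2$. We have $4\bar p_0\bar p_2\le(1-\bar p_1)^2$, and Newton's inequality gives $3\bar p_0\bar p_2\le\bar p_1^2$. Hence
\[
 \Var(\bar p)\le\min\{1-\bar p_1,\ \bar p_1+\bar p_1^2/3\}\le C.
\]
The last step holds because the first function decreases, the second increases, and both equal $C$ at $\bar p_1=2\sqrt3-3$.

Second, the smallest of the three Bernoulli parameters is at most $a_3^{1/3}$. So $\bar p$ is within total variation distance $a_3+a_3^{1/3}$ of the law of a sum of two independent Bernoulli variables, whose variance is at most $\frac12$. Thus there is an absolute constant $c_0>0$ such that $\Var(\bar p)\le0.51$ whenever $a_3\le c_0$. Since $\Var(\bar p)\le1$ and $\E_py=p_3\ge\eps a_3/2$, in all cases
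\[
 \Var(\bar p)\le0.51+\frac{a_3}{c_0}\le0.51+\frac{2}{c_0}\cdot\frac{\E_py}{\eps}.
\]

Under $p$, the variable $s$ has law $(1-p_3)\bar p+p_3\delta_2$. Its total variation distance from $\bar p$ is
\[
 p_3(\bar p_0+\bar p_1)\le\eps'\frac{a_3(a_0+a_1)}{(1-a_3)^2}\le\eps'\frac{a_2(a_1+a_2)}{(1-a_3)^2}\le2\eps,
\]
where we used log-concavity of $a$. It follows that \eqref{eq:V} holds with the concave function
\[
 \Phi(\sigma,v)=\min\{C,\ 0.51+2v/c_0\}.
\]
For this $\Phi$, the left side of \eqref{eq:I} exceeds $1$ and does not depend on $B$. So \eqref{eq:I} holds for large $B$.
\end{proof}

\begin{remark}[Consequences]
Binary full NRD vectors are NLTD and NRTD \citep[Proposition~3.2]{SH26}. Thus full NRD, NLTD and NRTD together, even under all external fields, do not imply NA. Theorem~\ref{thm:main} also refutes the conjecture of \citet{KN10} that Rayleigh measures have the Feder--Mihail property, meaning that every increasing event is nonnegatively correlated with some coordinate. As they observe, that conjecture would make every Rayleigh measure NA.
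\end{remark}

\begin{remark}[The mechanism]
Conditioning on $N=0$ forbids the value $3$ in each group and leaves the weights $(1,\sqrt3,1)$, of variance $C>\frac12$. An external field can forbid that value only by freezing a coordinate, which leaves variance at most $\frac12$. By \eqref{eq:response}, this variance governs how strongly the groups react to one another. The function $\eta$ is tuned to withstand every reaction that fields can produce, but not the stronger one produced by the event $\{N=0\}$.
\end{remark}

\subsection{The constant one is optimal}

\begin{theorem}\label{thm:sharp}
For every $\gamma>0$, there is a strictly positive binary distribution with $D\le1+\gamma$ that is full {\rm NRD} but not {\rm NA}.
\end{theorem}

\begin{proof}
Put $B=1+\gamma/2$. By Proposition~\ref{prop:double}(b), it suffices to verify the hypotheses of Proposition~\ref{prop:criterion} for $\Theta=\Tp$. Take $\ell=1$ and $\lambda=1/m$. Then $q_0$ is uniform on $\{0,1\}$, so $\sigma_0=\frac12$, $C=\frac14$ and $v_0=(m-1)/(4m)$. Define
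\[
 g(v)=\frac{\sqrt{2v}}{1+\sqrt{2v}},\qquad
 \Phi(\sigma,v)=(1-\sigma)\,g\Big(\frac v{1-\sigma}\Big)+\frac1m,
\]
with $\Phi(1,v)=1/m$. The function $g$ is bounded, continuous and concave. Hence its perspective, and therefore $\Phi$, is continuous and concave.

If one Bernoulli parameter of an admissible law equals $1$, then $s$ is constant and \eqref{eq:V} is trivial. Otherwise, let $u$ of the parameters equal $\frac12$ and the rest equal $0$, and put $x=u/m$. As $(\eps,t)\to(0,0)$,
\[
 \E_ps\to\sigma:=\frac x{1+x},\qquad
 \frac{\E_py}\eps\to(1-\sigma)\frac{u(u-1)}{2m^2},\qquad
 \Var_p(s)\to(1-\sigma)\frac x{1+x}.
\]
We have $\sqrt{u(u-1)}/m\ge x-1/m$, and $x\mapsto x/(1+x)$ is increasing and $1$-Lipschitz on $[0,\infty)$. So the limiting variance is at most the limiting value of $\Phi$. As $u$ takes finitely many values, \eqref{eq:V} holds for each fixed $m$.

By monotone convergence, as $m\to\infty$ the left side of \eqref{eq:I} tends to
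\[
 \int_0^{1/4}\frac{2}{g(2v)}\,dv=\int_0^{1/4}\big(v^{-1/2}+2\big)\,dv=\frac32.
\]
The right side is $1+1/(2B)<\frac32$. Hence \eqref{eq:I} holds for large $m$.
\end{proof}

\subsection{The size of a counterexample}

The \emph{rectangular size} of a vector is the product of the numbers of values taken by its coordinates. \citet[Remark~4.7]{SH26} leave open whether their size $81$ is minimal when the number of coordinates is unrestricted. We show that it is. We use their Lemma~4.5, which can be stated as follows. Let $Y$ be binary and $Z$ real, let $h(y,z)$ be decreasing in $z$, and suppose that $\E[h(Y,Z)\mid Y]$ and $\E[h(Y,Z)\mid Z]$ are decreasing. Then $\Cov(h(Y,Z),f(Y,Z))\le0$ for every increasing $f$.

\begin{proposition}
A full {\rm NRD} vector that is not {\rm NA} has rectangular size at least $81$. If it is binary, it has at least eight coordinates.
\end{proposition}

\begin{proof}
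It suffices to show that $\Cov(f(\bm X_I),g(\bm X_J))\le0$ for disjoint $I,J$ and increasing $f,g$ whenever $\bm X_I$ has rectangular size at most $8$. Discard constant coordinates. If $|I|=1$, use full NRD and Chebyshev's inequality. If $|I|=2$, one coordinate is binary, and the quoted lemma applies to $h=\E[g(\bm X_J)\mid\bm X_I]$, extended monotonically in $z$ to null cells.

Otherwise $\bm X_I$ consists of three binary coordinates, and we may take $f$ to be the indicator of a nontrivial upper set. Up to permutation, such a set is $\{c_1x_1+c_2x_2+c_3x_3\ge c\}$, where $(c_1,c_2,c_3)$ is $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ or $(2,1,1)$. By Chebyshev's inequality, $f$ has nonnegative covariance with this linear form, and hence with some $X_i$, $i\in I$. Now apply \eqref{eq:total} with $\xi=X_i$ and $W=g(\bm X_J)$. The first term is nonpositive by the case $|I|\le2$, since conditioning on $X_i$ preserves full NRD. The second is nonpositive by full NRD.
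\end{proof}

\begin{remark}
The examples of Theorems~\ref{thm:main} and~\ref{thm:sharp} require $d$ to be large, and we do not determine the least dimension of a binary counterexample. Nor do we know whether a single counterexample can be NRD+ and have total influence arbitrarily close to $1$.
\end{remark}

\end{document}
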